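\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\rRe}{{\rm Re}\,}
\newcommand{\rIm}{{\rm Im}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Non-Equilibrium Stationary States\\ from Loss of Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Merkli, M\"uck and Sigal on an $N$-level system coupled to two bosonic reservoirs at temperatures $T_1$, $T_2$: every normal initial state converges to one stationary state, and this state is analytic in the coupling constant $g$. We cut the Dyson series at a single time, keep the Wick contractions which cross the cut, and bound the two sides by unitarity. A scalar induction then shows that the past is forgotten exponentially fast. The proof uses no spectral theory of Liouville operators, no cluster expansion and no weak coupling limit theorem. It applies for $0<|g|<c(1+T_1+T_2)^{-1/2}$, so the temperatures may be arbitrarily low.
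\end{abstract}

\section{Introduction}

This paper concerns the long-time behaviour of a small quantum system in contact with thermal reservoirs. If the reservoir temperatures agree, the system is expected to return to equilibrium. If they differ, it should approach a non-equilibrium stationary state (NESS) which is independent of the initial condition.

Most proofs of these statements are spectral. Return to equilibrium was obtained by complex translations in \cite{JP1}, by complex dilations and renormalization in \cite{BFS}, and by positive commutators in \cite{FM}. For fermionic reservoirs, a NESS was constructed in \cite{JP2} from a resonance of a non-self-adjoint Liouville operator. Merkli, M\"uck and Sigal \cite[Theorem 3.1]{MMS} proved existence, stability and analyticity of the NESS for bosonic reservoirs. Their proof combines modular theory, a two-parameter complex deformation, the Feshbach map and an analysis of level shift operators.

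The simplest earlier approach known to us, and the closest to ours, is that of De Roeck and Kupiainen \cite{DK1} (see also \cite{DK2}). They take Davies' weak coupling theorem \cite{Da} as an input, write the corrections to the Markov approximation as a gas of polymers on the time axis, and control this gas to all orders. The theorem of \cite{DK1} is stated for product initial states and observables of the small system, and does not include analyticity.

Here we prove Theorem 3.1 of \cite{MMS} by a direct argument. Instead of the reduced density matrix alone, we estimate the supremum over \emph{all} time-ordered correlation functions of the small system. By unitarity each of them is bounded by one, and the family is closed under cutting the time axis in two. The supremum therefore obeys a closed linear inequality. This inequality, derived and solved in Section \ref{memory}, replaces both the spectral analysis and the polymer expansion. Its only input is a second order computation.

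Several ingredients are known. Wick's theorem was combined with unitarity to bound the errors of master equations in \cite{NR,AN}. The resummation behind our cut formula is of the kind used by Liu and Lu \cite{LL} to compare two reservoirs over a finite time, proving a bound of \cite{MSHP}; see also \cite{HZPL}. The induction follows the pattern of the classical theory of chains with long memory \cite{DF}. We also use Doeblin's minorization argument, and Bernstein's principle that exponentially good approximation on a real interval implies analyticity. Our contribution is to close the cut formula into a contraction estimate valid for all times.

The method has the following limitations.
\begin{itemize}
\item[(i)] It needs a finite first moment of the reservoir correlation functions. This follows from the hypotheses of \cite{MMS}, but is more than the integrability required in \cite{DK1}.
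\item[(ii)] It does not locate resonances. Nor do we treat the separate theorem of \cite{MMS} on entropy production.
\end{itemize}
The argument is outlined at the end of Section \ref{model}.

\section{Model and Approach}\label{model}

The particle system has Hilbert space $\cH_p=\C^N$, $N\ge2$, and Hamiltonian $H_p$. The two reservoirs are massless Bose fields over $L^2(\R^3)$, and the total Hamiltonian is
\[
H=H_p+\sum_{j=1}^2\int |k|\,a_j^*(k)a_j(k)\,d^3k
+g\sum_{j=1}^2\int\big(G_j(k)\otimes a_j^*(k)+G_j(k)^*\otimes a_j(k)\big)\,d^3k,
\]
where $g\in\R$ and $G_j(k)\in\cB(\cH_p)$. The $C^*$-algebra of observables, $\cA$, is generated by the operators
\begin{equation}\label{gen}
A=B\otimes W_1(f_1)\otimes W_2(f_2),\qquad B\in\cB(\cH_p),\quad f_j\in L^2_0:=L^2(\R^3,(1+|k|^{-1})d^3k),
\end{equation}
where $W_j(f)=\exp\{i(a_j(f)+a_j^*(f))/\sqrt2\}$.

We use the Araki--Woods representation \cite{AW} at temperatures $T_j=1/\beta_j\in(0,\infty)$, in the form given in \cite{JP1}. For a scalar or matrix valued function $f$ on $\R^3$, and $(u,\hat k)\in\R\times S^2$, put
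\[
\hat f(u,\hat k)=\sqrt{|u|}\begin{cases}f(u\hat k),&u\ge0,\\ -f(-u\hat k)^*,&u<0,\end{cases}
\qquad\qquad \theta_j(u)=\frac{u}{1-e^{-\beta_ju}}.
\]
Let $\cF$ be the bosonic Fock space over $\fh=L^2(\R\times S^2)\oplus L^2(\R\times S^2)$, with vacuum $\Omega$ and fields $\Phi(K)=a(K)+a^*(K)$. On $\cH=\cH_p\otimes\cF$ the observable \eqref{gen} is represented by
\begin{equation}\label{rep}
\pi(A)=B\otimes e^{i\Phi(K)},\qquad K=2^{-1/2}\big(\theta_1^{1/2}\hat f_1,\ \theta_2^{1/2}\hat f_2\big),
\end{equation}
and $\Omega$ represents the product of the two thermal states.

Fix a Hilbert--Schmidt orthonormal basis $\{S_a\}$ of the Hermitian $N\times N$ matrices, so that $\|S_a\|\le1$, and write
\[
F=(\theta_1^{1/2}\hat G_1,\ \theta_2^{1/2}\hat G_2)=\sum_aF_aS_a,\qquad F_a\in\fh .
\]
The dynamics is generated by
\[
L=L_0+gV,\qquad L_0=H_p+{\rm d}\Gamma(u),\qquad V=\sum_aS_a\otimes\Phi(F_a).
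\]
A state $\psi$ of $\cA$ is \emph{$\beta_1\beta_2$-normal} if $\psi(A)=\Tr(\varrho\,\pi(A))$ for a density matrix $\varrho$ on $\cH$. It evolves as
\begin{equation}\label{dyn}
\psi^t(A)=\Tr\big(\varrho\,\tau^t(\pi(A))\big),\qquad \tau^t=e^{itL}(\cdot)e^{-itL}.
\end{equation}
This is the evolution considered in \cite[Section 2]{MMS}. The Hilbert space there contains a second copy of $\cH_p$, which is not coupled to anything and which we have traced out. The group $\tau^t$ need not preserve $\pi(\cA)$. Accordingly, we call a state on a subalgebra of $\cA$ \emph{stationary} if it has the form $\bar\eta\circ\pi$ with $\bar\eta$ a $\tau^t$-invariant state on $\cB(\cH)$.

We use two standard facts about finite times, valid under Condition (A) below. First, $L$ is essentially self-adjoint, by Nelson's commutator theorem \cite[Theorem X.37]{RS} with the comparison operator ${\rm d}\Gamma(1+|u|)+1$. Second, its unitary group is given by the Dyson series in $gV$ on vectors in the domain of $2^{{\cal N}/2}$, where $\cal N$ is the number operator. This includes coherent vectors. Such series, and finite products of them, converge absolutely for all times because
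\[
\|\Phi(K_1)\cdots\Phi(K_n)\Psi\|\le C^n\sqrt{n!}\;\|K_1\|\cdots\|K_n\|\;\|2^{{\cal N}/2}\Psi\|.
\]

The reservoirs enter the Dyson series through
\begin{equation}\label{corr}
h_{ab}(t)=\ip{e^{itu}F_a}{F_b},\qquad h(t)=4\sum_{a,b}|h_{ab}(t)|,\qquad M=\int_0^\infty(1+t)\,h(t)\,dt .
\end{equation}
The Wick contractions inside an interval of length $t$ have total weight of order $g^2t$, so the series cannot be estimated term by term for large $t$. However, the contractions which \emph{cross a given time} have total weight at most $g^2M$, whatever the length of the interval. We expand only in those. Replacing the reservoirs by fresh ones at a given time then costs $O(g^2)$, and for the difference of two histories the cost is $O(g^2)$ times earlier values of that difference. On the other hand, fresh reservoirs halve the distance between two particle states in a time $O(g^{-2})$. For small $g$ the gain exceeds the cost.

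Section \ref{results} states the assumptions and the theorem. We derive the cut formula in Section \ref{cutsec}, deduce loss of memory in Section \ref{memory}, and verify the halving property in Section \ref{golden}. The theorem is proven in Section \ref{proof}. The appendices contain the estimates on $h$ and the facts we need about test functions.

\section{Assumptions and Results}\label{results}

For real $\vartheta$, $y$ let $\cC_{\vartheta,y}$ be the contour $\R\ni u\mapsto e^{i\vartheta\,{\rm sgn}(u)}u+iy$.

\begin{itemize}
\item[(A)] \emph{Integrability.} $\int(|k|^{-1}+|k|^2)\|G_j(k)\|^2d^3k<\infty$ for $j=1,2$.

\item[(B)] \emph{Analyticity.} For some $0<\vartheta_0<\pi/4$ and $y_0>0$, the functions $\hat G_j(\cdot,\hat k)$ continue analytically to a neighbourhood of the union of the contours $\cC_{\vartheta,y}$ with $|\vartheta|\le\vartheta_0$, $|y|\le y_0$. With $n(z)=\sum_j\int_{S^2}\|\hat G_j(z,\hat k)\|^2d\hat k$, we have
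\begin{equation}\label{B}
\sup_{|\vartheta|\le\vartheta_0,\,|y|\le y_0}\int_{\cC_{\vartheta,y}}n(z)\,|dz|<\infty,\qquad
I:=\sum_\pm\int_{\cC_{\pm\vartheta_0,0}}(1+|z|^{-2})\,n(z)\,|dz|<\infty .
\end{equation}

\item[(C)] \emph{Non-degeneracy.} $H_p$ has simple eigenvalues $E_0<\dots<E_{N-1}$. We take matrix elements in an orthonormal eigenbasis $\{\varphi_n\}$, and put $E_{mn}=E_m-E_n$ and $\sigma=\min_{m\neq n}|E_{mn}|$.

\item[(D)] \emph{Fermi golden rule.} $\displaystyle\gamma_0:=\min_{j=1,2}\ \min_{m\ge1}\int\delta(|k|-E_{m0})\,|G_j(k)_{0m}|^2\,d^3k>0$.
\end{itemize}

Let $\cD$ be the real vector space of those $f\in L^2_0$ for which $\hat f(\cdot,\hat k)$ continues analytically to some strip around $\R$, with $\int(1+u^2)|\hat f(u+iy,\hat k)|^2du\,d\hat k$ bounded for small $|y|$. Let $\cA_1$ be the linear span of the operators \eqref{gen} with $f_1,f_2\in\cD$. It is a strongly dense $*$-subalgebra of $\cA$ (Appendix \ref{appB}).

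\begin{theorem}\label{main}
Assume (A)--(D). There is a $c>0$, depending only on $H_p$, $\gamma_0$, $\vartheta_0$ and $I$, such that the following holds for all $T_1,T_2\in(0,\infty)$. If
\begin{equation}\label{range}
0<|g|<g_*:=c\,(1+T_1+T_2)^{-1/2},
\end{equation}
then there is a stationary state $\eta$ on $\cA_1$, with $|\eta(A)|\le\|A\|$, such that
\[
\lim_{t\to\infty}\psi^t(A)=\eta(A)
\]
for every $\beta_1\beta_2$-normal state $\psi$ and every $A\in\cA_1$. For each $A\in\cA_1$, $\eta(A)$ is analytic in $g$ on the set \eqref{range}.
\end{theorem}

\emph{Remarks.} We compare this statement with Theorem 3.1 of \cite{MMS}.

1) Our conditions follow from those with the same letters in \cite{MMS}. In particular, $\cC_{\vartheta,y}$ is their deformed contour with parameter $(i\vartheta,iy)$. The first bound in \eqref{B} follows from the finiteness of the supremum of norms which enters their threshold $g_0$. The second follows from their infrared condition with $\mu>1$. Their Condition (E), which restricts $\beta_1-\beta_2$ when $N\ge3$, is not needed.

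2) The threshold in \cite{MMS} is $g_1=\min(g_0^{1/\alpha},\min_jT_j^{1/(2+\alpha)})$, where $0<\alpha<1$ and $g_0\le C(1+T_1+T_2)^{-1/2}$. The definition of $g_0$ contains an unspecified constant. It is said to depend only on the dilation angle, but the proof also takes $g$ small relative to $\gamma_0$ (see Theorem 7.4 there and the display following it). We read the theorem as that proof gives it, with a small constant which may depend on $H_p$ and the $G_j$ but not on the temperatures, and we claim no threshold independent of $\gamma_0$. With this reading $g_1\le g_*$, and the restriction at low temperatures disappears. An explicit threshold is given in \eqref{small}.

3) The space $\cD$ contains the test functions used in \cite{MMS} (Appendix \ref{appB}). Existence, stationarity and convergence extend by continuity to the norm closure of $\cA_1$. Analyticity is asserted for finite linear combinations of generators, which is also what the argument of \cite[Appendix C]{MMS} covers.

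\medskip
Condition (B) is used only through the following lemma, proven in Appendix \ref{appA} by shifting contours in scalar integrals.

\begin{lemma}\label{decay}
Assume (A) and (B).
\begin{itemize}
\item[(a)] $M\le C(1+T_1+T_2)$, where $C$ depends only on $N$, $\vartheta_0$ and $I$.
\item[(b)] The functions $h(t)$ and $\ip{e^{itu}F_a}{K}$, with $K$ as in \eqref{rep} and $f_j\in\cD$, decay exponentially as $|t|\to\infty$.
\item[(c)] The matrix elements of $\hat G_j(u,\cdot)$ are continuous in $u\in\R$ with values in $L^2(S^2)$.
\end{itemize}
\end{lemma}
The rate in (b) depends on the temperatures, but it does not enter the condition on $g$.

\section{The Cut Formula}\label{cutsec}

A \emph{vertex} $x$ consists of a time $t_x$, an index $a$, and a side, left or right. It acts on trace class operators by
\[
{\sf S}_x\varrho=-iS_a\varrho\quad\mbox{(left)},\qquad {\sf S}_x\varrho=i\varrho S_a\quad\mbox{(right)}.
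\]
We write $X\subset[r,t]$ if $X$ is a finite set of vertices with distinct times in $[r,t]$. Coinciding times form null sets in all integrals below.

Let $\cU_t\varrho=e^{-itL}\varrho\, e^{itL}$. If $X=\{x_1,\dots,x_n\}\subset[r,t]$ has times $t_1<\dots<t_n$, we define a map on $N\times N$ matrices by
\[
Z_{t,r}(X)\rho={\rm Tr}_\cF\big[\cU_{t-t_n}{\sf S}_{x_n}\cdots\cU_{t_2-t_1}{\sf S}_{x_1}\cU_{t_1-r}(\rho\otimes|\Omega\rangle\langle\Omega|)\big].
\]
Thus $Z_t:=Z_{t,0}(\emptyset)$ is the reduced dynamics. Matrices carry the trace norm $\|\cdot\|_1$, and maps the corresponding operator norm. Three properties are evident from the definition:
\begin{itemize}
\item[(Z1)] $\|Z_{t,r}(X)\|\le1$, since every factor is a contraction.
\item[(Z2)] $Z_{t,r}(X)$ is unchanged if all times are translated.
\item[(Z3)] $\Tr Z_{t,r}(X)\rho$ is unchanged if $t$ is increased.
\end{itemize}

A \emph{line} is a pair of vertices $(x,y)$ with $t_x>t_y$. If $x$ and $y$ have indices $a$ and $b$, its weight is
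\[
w(x,y)=g^2h_{ab}(t_x-t_y)\quad\mbox{($y$ left)},\qquad w(x,y)=g^2\,\overline{h_{ab}(t_x-t_y)}\quad\mbox{($y$ right)}.
\]
The sum of $|w|$ over indices and sides is $g^2h(t_x-t_y)$. For a finite set $\Lambda$ of lines, $\Lambda^+$ and $\Lambda^-$ denote the sets of later and earlier endpoints.

The symbol $\int dx$ includes the sum over index and side. For finite sets of vertices we write
\[
\int dX=\sum_{n\ge0}\frac1{n!}\int dx_1\cdots dx_n,\qquad f(X)=\prod_{x\in X}f(x),
\]
and likewise for sets of lines. For integrable $f$, $f_1$, $f_2$ and bounded $\Xi$, the exponential series and the binomial theorem give $\int dX f(X)=\exp\int f$ and
\begin{equation}\label{binom}
\int dX\,(f_1+f_2)(X)\,\Xi(X)=\int dX_1\int dX_2\,f_1(X_1)f_2(X_2)\,\Xi(X_1\cup X_2).
\end{equation}

\begin{proposition}[Cut formula]\label{cutprop}
Let $r\le s\le t$, $Y\subset[r,s)$ and $X\subset[s,t]$. Then
\begin{equation}\label{cut}
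Z_{t,r}(X\cup Y)=\int d\Lambda\ w(\Lambda)\,Z_{t,s}(X\cup\Lambda^+)\,Z_{s,r}(Y\cup\Lambda^-),
\end{equation}
where the lines in $\Lambda$ satisfy $r\le t_y<s<t_x\le t$. In particular,
\begin{equation}\label{reset}
\|Z_{t,r}(X\cup Y)-Z_{t,s}(X)Z_{s,r}(Y)\|\le e^{g^2M}-1 .
\end{equation}
\end{proposition}

\emph{Proof.} Let $Z^0$ denote the maps $Z$ at $g=0$. Expand each propagator in the definition of $Z$ in its Dyson series. Every interaction term contributes $g$ times a vertex, and a field $\Phi(e^{it_xu}F_a)$ on the same side. The trace over $\cF$ is the vacuum expectation of the right fields in increasing order of time, followed by the left fields in decreasing order. Hence the earlier of two fields stands to the right of the later one exactly when it is a left field. Wick's theorem therefore gives, for any $X'\subset[r,t]$,
\begin{equation}\label{wick}
Z_{t,r}(X')=\int d\Lambda\ w(\Lambda)\,Z^0_{t,r}(X'\cup\Lambda^+\cup\Lambda^-),
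\end{equation}
where now all lines in $[r,t]$ occur. Their total weight is at most $g^2M(t-r)$, so the series converges absolutely.

Use \eqref{binom} to separate the lines lying before $s$, those lying after $s$, and those crossing $s$. The map $Z^0_{t,r}$ is a time-ordered product of vertices and free particle evolutions, so it factorizes at $s$. By \eqref{wick}, the integrals over the first two classes of lines restore $Z_{s,r}$ and $Z_{t,s}$. This proves \eqref{cut}.

The crossing lines have total weight at most
\[
g^2\int_{t_y<s<t_x}h(t_x-t_y)\,dt_x\,dt_y=g^2\int_0^\infty v\,h(v)\,dv\le g^2M .
\]
Applying (Z1) to the terms with $\Lambda\neq\emptyset$ gives \eqref{reset}. \qed

\section{Loss of Memory}\label{memory}

In this section we assume that, for some $\ell>0$,
\begin{equation}\label{H}
g^2M\le\tfrac1{20},\qquad\mbox{and}\qquad \|Z_\ell\rho\|_1\le\tfrac12\|\rho\|_1\quad\mbox{whenever }\Tr\rho=0 .
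\end{equation}
This is verified in Section \ref{golden}. By Lemma \ref{decay}(b) we can fix $\kappa_0>0$ with $\int_0^\infty ve^{\kappa_0v}h(v)\,dv\le2M$.

\begin{theorem}\label{loss}
Assume \eqref{H}, let $0<\kappa\le\min(\kappa_0,1/(4\ell))$, and let $\rho$, $\rho_0$ be density matrices on $\cH_p$. If $r\le0\le s\le t$, $Y\subset[r,0)$ and $X\subset[s,t]$, then
\begin{equation}\label{lossbd}
\big\|Z_{t,r}(X\cup Y)\rho-\Tr\big(Z_{0,r}(Y)\rho\big)\,Z_{t,0}(X)\rho_0\big\|_1\le3e^{-\kappa s}.
\end{equation}
\end{theorem}

\emph{Proof.} Fix $r$, $Y$, $\rho$, $\rho_0$ and call the difference in \eqref{lossbd} $\Delta_t(X)$. We define it for all $t\ge0$ and $X\subset[r,t]$, with the convention that $Z_{t,0}(X)=0$ if $X$ has a vertex before the initial time $0$. By (Z1) and (Z3),
\[
\|\Delta_t(X)\|_1\le2,\qquad \Tr\Delta_t(\emptyset)=0 .
\]
For $s\ge r$ set
\[
D(s)=\sup\big\{\|\Delta_t(X)\|_1\ :\ t\ge\max(s,0),\ X\subset[s,t]\big\}.
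\]
We must show that $D(s)\le3e^{-\kappa s}$. This holds for $s\le\ell$, since $3e^{-1/4}>2$. By induction, it is enough to assume the bound on $[r,s]$, where $s\ge0$, and to prove it at $s+\ell$.

Let $t\ge s+\ell$ and $X\subset[s+\ell,t]$. Cutting both terms of $\Delta_t(X)$ at time $s$ gives
\begin{equation}\label{key}
\Delta_t(X)=Z_{t,s}(X)\,\Delta_s(\emptyset)+\int_{\Lambda\neq\emptyset}d\Lambda\ w(\Lambda)\,Z_{t,s}(X\cup\Lambda^+)\,\Delta_s(\Lambda^-).
\end{equation}
By \eqref{reset} and (Z2), the map $Z_{t,s}(X)$ differs from $Z_{t,s+\ell}(X)Z_\ell$ by at most $e^{1/20}-1<\frac18$. Since $\Delta_s(\emptyset)$ is traceless, \eqref{H} bounds the first term in \eqref{key} by $(\frac12+\frac18)\,3e^{-\kappa s}$.

In the second term, the earliest vertex of $\Lambda^-$ precedes $s$ by at most the length of its line. The induction hypothesis therefore gives
\[
\|\Delta_s(\Lambda^-)\|_1\le3e^{-\kappa s}\prod_{(x,y)\in\Lambda}e^{\kappa(t_x-t_y)} .
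\]
By (Z1), the second term is at most
\[
3e^{-\kappa s}\Big(\exp\Big\{g^2\int_0^\infty ve^{\kappa v}h(v)\,dv\Big\}-1\Big)\le3e^{-\kappa s}(e^{1/10}-1)\le\tfrac18\cdot3e^{-\kappa s}.
\]
Hence $D(s+\ell)\le\frac34\cdot3e^{-\kappa s}\le3e^{-\kappa(s+\ell)}$, because $\frac34<e^{-1/4}$. \qed

\section{Contraction from the Golden Rule}\label{golden}

The golden rule rate, divided by $g^2$, for the decay of level $m\ge1$ to the ground state is
\[
\Gamma_m=2\pi\sum_j\theta_j(E_{m0})\int_{S^2}|\hat G_j(E_{m0},\hat k)_{0m}|^2\,d\hat k .
\]
Since $(1-e^{-x})^{-1}\ge\max(1,1/x)$ for $x>0$, Condition (D) gives
\begin{equation}\label{rate}
\Gamma:=\min_{m\ge1}\Gamma_m\ \ge\ 2\pi\gamma_0\sum_j\max\Big(1,\frac{T_j}{E_{N-1}-E_0}\Big).
\end{equation}

\begin{proposition}\label{contr}
There is a $c_N>0$, depending only on $N$, such that if
\begin{equation}\label{small}
0<g^2\le c_N\,\frac{\sigma}{1+\sigma}\,\frac{\Gamma^2}{M^3},
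\end{equation}
then \eqref{H} holds, with $g^2\ell$ independent of $g$.
\end{proposition}

\emph{Proof.} We use the norm $|\rho|=\sum_{m,n}|\rho_{mn}|$. It is invariant under the free particle evolution, and $\|\rho\|_1\le|\rho|\le N\|\rho\|_1$. Let $\ell_0>0$ be such that $\epsilon:=g^2M\ell_0\le\frac12$. By \eqref{wick},
\begin{equation}\label{second}
\big\|e^{i\ell_0H_p}(Z_{\ell_0}\rho)e^{-i\ell_0H_p}-\rho-g^2Q\rho\big\|_1\le(e^\epsilon-1-\epsilon)\|\rho\|_1\le\epsilon^2\|\rho\|_1,
\end{equation}
where $g^2Q$ is the contribution of one line. Let $Q_{kl,mn}$ be the $(k,l)$ entry of $Q(|\varphi_m\rangle\langle\varphi_n|)$.

\emph{The entries of $Q$.} From \eqref{wick} we read off that
\[
Q_{kl,mn}=\int_{0<s'<s<\ell_0}e^{i(E_{kl}-E_{mn})s'}q_{kl,mn}(s-s')\,ds\,ds',\qquad |q_{kl,mn}|\le h .
\]
Thus $g^2|Q_{kl,mn}|\le\epsilon$. Call an entry \emph{resonant} if $|E_{kl}-E_{mn}|<\sigma/2$. Integrating over $s'$ at fixed $s-s'$ bounds each non-resonant entry by $4M/\sigma$. Let $Q'$ be $Q$ with the non-resonant entries set to zero.

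To see the signs, put $V(s)=e^{isL_0}Ve^{-isL_0}$ and
\[
\xi_{km}=\int_0^{\ell_0}e^{is(u+E_{km})}F_{km}\,ds\in\fh,\qquad p_{km}=\|\xi_{km}\|^2 ,
\]
so that $\int_0^{\ell_0}V(s)\,ds$ maps $\varphi_m\otimes\Omega$ to $\sum_k\varphi_k\otimes\xi_{km}$. Let the matrix $R$ be the vacuum expectation of $\int_{0<s'<s<\ell_0}V(s)V(s')\,ds\,ds'$. The second order term of the Dyson series is
\begin{equation}\label{Q}
Q_{kl,mn}=\ip{\xi_{ln}}{\xi_{km}}-R_{km}\delta_{ln}-\delta_{km}\overline{R_{ln}},\qquad\mbox{with}\quad 2\,\rRe R_{mm}=\sum_kp_{km}.
\end{equation}
For $m\ge1$ we have $p_{0m}=\int_{-\ell_0}^{\ell_0}(\ell_0-|t|)c_m(t)\,dt$, where $c_m(t)=\ip{e^{it(u-E_{m0})}F_{0m}}{F_{0m}}$ satisfies $|c_m(t)|\le h(|t|)/4$. By Fourier inversion and Lemma \ref{decay}(c), $\int_\R c_m=\Gamma_m$. It follows that
\begin{equation}\label{p}
\Gamma\le M,\qquad p:=\min_{m\ge1}p_{0m}\ge\ell_0\Gamma-M .
\end{equation}
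By (C), $Q'$ preserves the diagonal matrices and also the matrices with zero diagonal. We treat these two subspaces in turn.

\emph{Diagonal matrices.} By \eqref{Q}, $1+g^2Q'$ acts on the diagonal as a matrix with non-negative entries and column sums one. Every entry of row $0$ is at least $g^2p$; for the entry $(0,0)$ this follows from $1-\epsilon\ge\epsilon\ge g^2p$. Subtracting $g^2p$ from each entry of that row does not change the action on vectors with sum zero. Hence $1+g^2Q'$ has norm at most $1-g^2p$ on traceless diagonal matrices.

\emph{Matrices with zero diagonal.} Fix a column $(m,n)$ with $m>n$; the case $m<n$ is symmetric. By the definition of $\sigma$, each value of $k$ and each value of $l$ occurs in at most one resonant pair $(k,l)$. Moreover $k=0$ does not occur, since resonance forces $E_{kl}>0$.

One resonant pair is $(m,n)$ itself, for which we use
\[
|1+g^2Q_{mn,mn}|\le1+g^2\,\rRe Q_{mn,mn}+\epsilon^2 .
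\]
The other resonant pairs have $k\ne m$ and $l\neq n$, so only the first term of \eqref{Q} is present. Since $|\ip{\xi_{ln}}{\xi_{km}}|\le\frac12(p_{km}+p_{ln})$, the moduli of the entries of $1+g^2Q'$ in this column sum to at most
\[
1+\epsilon^2+\frac{g^2}2\Big(\sum_{(k,l)\ {\rm resonant}}(p_{km}+p_{ln})-\sum_kp_{km}-\sum_lp_{ln}\Big)\le1+\epsilon^2-\frac{g^2}2\,p_{0m}.
\]

\emph{Choice of $\ell$.} Combining the two cases with \eqref{second}, \eqref{p} and the bound on the non-resonant entries, we find a $C=C(N)\ge1$ such that
\[
|Z_{\ell_0}\rho|\le\Big(1-\frac{\Gamma}{2M}\,\epsilon+C\epsilon^2+Cg^2M(1+\sigma^{-1})\Big)|\rho|\qquad\mbox{if }\Tr\rho=0 .
\]
Choose $\ell_0$ so that $\epsilon=\Gamma/(8CM)\le\frac18$, and let $\nu=\lceil\epsilon^{-2}\log(4N)\rceil$. For $c_N$ small enough, \eqref{small} implies
\[
g^2M(1+\sigma^{-1})\le\frac1{8\nu}\le\epsilon^2<\frac1{20}.
\]
Then $|Z_{\ell_0}\rho|\le(1-\epsilon^2)|\rho|$. As $Z_{\ell_0}$ preserves the trace, we get $\|(Z_{\ell_0})^\nu\rho\|_1\le Ne^{-\nu\epsilon^2}\|\rho\|_1\le\frac14\|\rho\|_1$ for traceless $\rho$. Finally, repeated use of \eqref{reset} gives
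\[
\|Z_{\nu\ell_0}-(Z_{\ell_0})^\nu\|\le\nu(e^{g^2M}-1)\le2\nu g^2M\le\tfrac14 .
\]
So \eqref{H} holds with $\ell=\nu\ell_0=\nu\epsilon/(g^2M)$. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

By Lemma \ref{decay}(a) and \eqref{rate}, the right side of \eqref{small} is at least $c^2(1+T_1+T_2)^{-1}$, with $c$ depending only on the quantities named in the theorem. Thus Theorem \ref{loss} applies throughout the range \eqref{range}. By linearity we may take $\pi(A)=B\otimes e^{i\Phi(K)}$, as in \eqref{rep}.

\medskip
\emph{Coherent initial states.} Let ${\mathfrak s}\subset\fh$ be the linear span of the vectors $e^{itu}F_a$, $t\in\R$. For $J$ in the dense subspace ${\mathfrak s}+{\mathfrak s}^\perp$ and a density matrix $\rho$ on $\cH_p$, let $\psi$ be given by
\begin{equation}\label{coh}
\varrho=\rho\otimes|\Omega_J\rangle\langle\Omega_J|,\qquad \Omega_J=e^{a^*(J)-a(J)}\Omega .
\end{equation}
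For a vertex $x$ with index $a$, put
\[
b(x)=2g\,\rRe\ip{e^{it_xu}F_a}{J},\qquad
\lambda(x)=\begin{cases}ig\,\ip{K}{e^{it_xu}F_a},&x\mbox{ left},\\ ig\,\ip{e^{it_xu}F_a}{K},&x\mbox{ right}.\end{cases}
\]
Both functions decay exponentially in $|t_x|$, by Lemma \ref{decay}(b).

Expand $\psi^t(A)$ as in the proof of \eqref{wick}. The coherent vector shifts each field by a scalar. The freely evolved Weyl operator,
\[
e^{-\|K\|^2/2}\,e^{ia^*(e^{itu}K)}\,e^{ia(e^{itu}K)},
\]
stands between the right and the left fields. So in Wick's theorem a vertex $x$ may now also remain unpaired. It then has weight $b(x)+\lambda(x-t)$, where $x-t$ denotes translation in time. The first term comes from the shift and the second from contraction with the Weyl operator. Resumming the lines by \eqref{wick} and using \eqref{binom}, we obtain
\begin{equation}\label{source}
\psi^t(A)=e^{-\|K\|^2/2+2i\,\rRe\ip{e^{itu}K}{J}}\int_{[-t,0]}\!dX\int_{[0,t]}\!dY\ \lambda(X)\,b(Y)\,\Tr\big[B\,Z_{t,0}((X+t)\cup Y)\rho\big].
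\end{equation}
By (Z1) the integrand is dominated by $\|B\|\,|\lambda(X)b(Y)|$, which is integrable and independent of $t$.

\medskip
\emph{The limit.} Fix a density matrix $\rho_0$. For $X\subset(-\infty,0]$ let $\zeta_t(X)=Z_{0,-t}(X)\rho_0$, understood as zero unless $X\subset[-t,0]$. Theorem \ref{loss} with $Y=\emptyset$, together with (Z2), gives
\begin{equation}\label{cauchy}
\|\zeta_{t'}(X)-\zeta_t(X)\|_1\le3e^{-\kappa t}\prod_{x\in X}e^{\kappa|t_x|},\qquad t'\ge t\ge0 .
\end{equation}
(If $X\not\subset[-t,0]$, this follows from (Z1) alone.) Hence $\zeta(X)=\lim_{t\to\infty}\zeta_t(X)$ exists.

Now fix $X$ and $Y$, take $s$ with $Y\subset[0,s)$, and put $\chi(Y)=\Tr Z_{s,0}(Y)\rho$. By (Z3) this does not depend on $s$. Theorem \ref{loss}, with the origin of time moved to $s$, shows that
\[
Z_{t,0}((X+t)\cup Y)\rho-\chi(Y)\,\zeta_{t-s}(X)\to0\qquad(t\to\infty).
\]
Also $\ip{e^{itu}K}{J}\to0$, by the Riemann--Lebesgue lemma. Dominated convergence in \eqref{source} yields $\psi^t(A)\to\eta(A)\int_{[0,\infty)}dY\,b(Y)\chi(Y)$, where
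\begin{equation}\label{eta}
\eta(A):=e^{-\|K\|^2/2}\int_{(-\infty,0]}dX\ \lambda(X)\,\Tr[B\,\zeta(X)] .
\end{equation}
Taking $A={\bf 1}$ shows that the integral over $Y$ equals one. Thus $\psi^t(A)\to\eta(A)$ for all the states \eqref{coh}. As a pointwise limit of states, $\eta$ is a well defined state on $\cA_1$, and $|\eta(A)|\le\|A\|$.

\medskip
\emph{All normal states.} The operators \eqref{coh} span a dense subspace of the trace class. Indeed, suppose a bounded operator has zero expectation in all of them, and let $O\in\cB(\cF)$ be one of its matrix elements. The function $\ip{e^{a^*(J)}\Omega}{O\,e^{a^*(J')}\Omega}$ is antiholomorphic in $J$ and holomorphic in $J'$, and by continuity it vanishes for all $J=J'$. It therefore vanishes identically, and $O=0$.

The functionals $\varrho\mapsto\Tr(\varrho\,\tau^t(\pi(A)))-\eta(A)\Tr\varrho$ have norm at most $2\|A\|$ and tend to zero on this dense subspace. Hence they tend to zero for every trace class $\varrho$.

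\medskip
\emph{Stationarity.} Let $\varrho$ be a density matrix on $\cH$, and let $\bar\eta$ be a weak$*$ cluster point, as $t\to\infty$, of the states $t^{-1}\int_0^t\Tr(\varrho\,\tau^s(\cdot))\,ds$ on $\cB(\cH)$. Then $\bar\eta$ is $\tau^t$-invariant, and the convergence just proven gives $\bar\eta\circ\pi=\eta$ on $\cA_1$.

\medskip
\emph{Analyticity.} Take $J=0$ and $\rho=\rho_0$ in \eqref{coh}, and write
\[
\eta(A)=\psi(A)+\sum_{n\ge0}e_n(g),\qquad e_n(g)=\psi^{n+1}(A)-\psi^n(A).
\]
Let $[g'-\delta,g'+\delta]$ lie in the set \eqref{range}. By Proposition \ref{contr}, $\ell$ is bounded on this interval, so one $\kappa>0$ serves for all $g$ in it. We take $\kappa$ so small that $e^{\kappa|t_x|}\lambda(x)$ is integrable. Then \eqref{source} and \eqref{cauchy} give
\[
|e_n(g)|\le Ce^{-\kappa n}\qquad\mbox{for real $g$ with }|g-g'|\le\delta .
\]
On the other hand, inserting \eqref{wick} in \eqref{source} shows that $\psi^t(A)$ extends to an entire function of $g$, bounded by $\|B\|\exp(|g|^2Mt+C|g|)$. So, for some $\kappa'<\infty$,
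\[
|e_n(g)|\le Ce^{\kappa'n}\qquad\mbox{for complex $g$ with }|g-g'|\le\delta .
\]
The function $\tanh z$ is real on $\R$ and has modulus at most one for $|\rIm z|\le\pi/4$. Hadamard's three lines theorem, applied in each half of this strip, gives
\[
|e_n(g'+\delta\tanh z)|\le C\exp\Big\{-\kappa n+\frac4\pi(\kappa+\kappa')\,|\rIm z|\,n\Big\}.
\]
Thus $\sum_ne_n(g'+\delta\tanh z)$ converges uniformly for small $|\rIm z|$. Since $\tanh$ is conformal at $0$, $\eta(A)$ is analytic near $g'$. This completes the proof of Theorem \ref{main}. \qed

\appendix
\section{Proof of Lemma \ref{decay}}\label{appA}

By the first bound in \eqref{B}, $n(z)$ is area integrable near every point of a contour $\cC_{\vartheta,y}$ with $|\vartheta|\le\vartheta_0$, $|y|<y_0$. By the mean value inequality it is locally bounded there. Hence the matrix elements of $\hat G_j(z,\cdot)$ are analytic with values in $L^2(S^2)$, which gives (c).

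With $\hat G_{ja}=\Tr(S_a\hat G_j)$ we have
\begin{equation}\label{fourier}
h_{ab}(t)=\sum_j\int_\R e^{-itz}\,\theta_j(z)P_j(z)\,dz,\qquad P_j(z)=\int_{S^2}\overline{\hat G_{ja}(\bar z,\hat k)}\,\hat G_{jb}(z,\hat k)\,d\hat k .
\end{equation}
The function $P_j$ is analytic, and $|P_j(z)|\le N(n(z)+n(\bar z))$.

Let $t>0$ and $0\le y<\min(y_0,\pi T_1,\pi T_2)$. We claim that $\R$ may be replaced by $\cC_{-\vartheta_0,-y}$ in \eqref{fourier}. In the region swept out by the contours $\cC_{-s\vartheta_0,-sy}$, $0\le s\le1$, the function $\theta_j$ has no poles and is $O(1+|z|)$. Insert a factor $e^{-\varepsilon z^2}$, which decays in this region because $\vartheta_0<\pi/4$. By \eqref{B}, the contributions of the connecting arcs at $|u|=r$ are integrable in $r$, so they tend to zero along a sequence $r\to\infty$. Cauchy's theorem, followed by dominated convergence as $\varepsilon\downarrow0$, proves the claim. On the new contour,
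\begin{equation}\label{damp}
|e^{-itz}|=e^{-ty}\,e^{-t|u|\sin\vartheta_0}.
\end{equation}

For (a), take $y=0$. Then $|z|=|u|$ and
\[
|\theta_j(z)|\le\frac{|u|}{1-e^{-\beta_j|u|\cos\vartheta_0}}\le|u|+\frac{T_j}{\cos\vartheta_0}.
\]
Integrating \eqref{damp} against $1+t$, we obtain
\[
M\le C\int_{\cC_{-\vartheta_0,0}}(|z|+T_1+T_2)\big(|z|^{-1}+|z|^{-2}\big)\big(n(z)+n(\bar z)\big)\,|dz|\le C'(1+T_1+T_2)\,I,
\]
where $C$ and $C'$ depend only on $N$ and $\vartheta_0$.

For (b), take $y>0$. If $t\ge1$, the last factor in \eqref{damp} absorbs the growth of $\theta_j$, so $h(t)\le Ce^{-yt}$ by \eqref{B}. This suffices, as $h$ is even and bounded. Finally, $\ip{e^{itu}F_a}{K}$ has the form \eqref{fourier} with $2^{-1/2}\hat f_j$ in place of $\hat G_{jb}$. By the Schwarz inequality, \eqref{B} and the definition of $\cD$, the corresponding function $\theta_jP_j$ has bounded $L^1$ norm on the horizontal lines of a strip around $\R$. Moving the contour to $\rIm z=-y\,{\rm sgn}(t)$, with $y>0$ small, gives the bound $Ce^{-y|t|}$. \qed

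\section{The algebra $\cA_1$}\label{appB}

Since $\cD$ is a real vector space, the Weyl relations show that $\cA_1$ is a $*$-algebra. The map $f\mapsto\hat f$ is, up to a constant factor, a real-linear isometry of $L^2_0$ onto the functions in $L^2(\R\times S^2,(1+|u|)\,du\,d\hat k)$ which satisfy $\hat f(-u,\hat k)=-\overline{\hat f(u,\hat k)}$. Those with compact support are dense. Convolving one of them in $u$ with a narrow centred Gaussian preserves the symmetry, approximates it in this norm, and produces an element of $\cD$. So $\cD$ is dense in $L^2_0$. Weyl operators depend strongly continuously on their arguments, and hence $\cA_1$ is strongly dense in $\cA$.

The test functions of \cite[Appendix C]{MMS} are those with
\[
\hat f(u,\hat k)=\Big(\frac{1-e^{-\beta u}}{u}\Big)^{1/2}e^{\beta u/4}\,\phi(u,\hat k),
\]
where $\beta=\max(\beta_1,\beta_2)$ and $\phi$ is the convolution in $u$ of a Gaussian with a function $\phi_0$ such that $e^{bu^2}\phi_0\in L^2$ for some $b>0$. The prefactor is analytic for $|\rIm u|<2\pi/\beta$ and grows at most exponentially. The function $\phi$ is entire and has Gaussian decay in every horizontal strip. Hence these test functions belong to $\cD$.

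\end{document}
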